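\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\MP}{\mathrm{MP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Well-Posedness and Rigidity for Dean--Kawasaki Models of Vlasov--Fokker--Planck Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
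M\"uller, von Renesse and Zimmer showed that a Dean--Kawasaki equation built on a possibly degenerate diffusion is solvable only for empirical initial data, and that its solution is then the empirical measure of a particle system. We give a short proof of their theorem which uses only textbook stochastic calculus. The interaction is removed by one orthogonal projection, in place of an It\^o formula on the space of measures. The duality with independent particles follows from Fubini's theorem, and the quantisation of mass from the periodicity of an entire function. Several hypotheses drop out along the way: we need no gradient bound, no moment condition and no interaction potential.
\end{abstract}

\section{Introduction}

Fluctuating hydrodynamics describes a finite system of particles by a stochastic partial differential equation for its density. The standard example is the Dean--Kawasaki equation~\cite{Dean,Kawasaki} for overdamped particles. For $n$ particles with inertia,
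\[
\dd x^i_t=v^i_t\,\dd t,\qquad
\dd v^i_t=-\gamma v^i_t\,\dd t-\frac1n\sum_{j=1}^n\nabla V(x^i_t-x^j_t)\,\dd t+\dd B^i_t,
\]
one obtains a Vlasov--Fokker--Planck equation with conservative noise of strength $n^{-1/2}$ acting on the velocities. This equation can be written down with any $\alpha>0$ in place of $n$, and with any probability measure as initial datum. M\"uller, von Renesse and Zimmer~\cite[Theorem~3.5]{MRZ} proved, for a wide class of such models, that this freedom produces no further solutions. The parameter must be an integer, the datum must be an empirical measure, and the solution is the particle system one started from.

The purpose of this note is to prove that theorem by simpler means. The proof occupies Section~\ref{sec:proof}. Its external inputs are It\^o's formula, Girsanov's theorem with Novikov's criterion, uniqueness of Laplace transforms, and the passage from martingale problems to weak solutions of finite-dimensional stochastic differential equations.

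\subsection{Context and related work}

The dichotomy was discovered by Konarovskyi, Lehmann and von Renesse, first for free particles~\cite{KLR19} and then for smooth interaction potentials~\cite{KLR20}. Konarovskyi and M\"uller~\cite{KM} treated infinite mass. The Laplace duality, the idea of testing it with indicator functions, and the plan of removing the interaction by a change of measure all come from~\cite{KLR19,KLR20}. We keep them, as does~\cite{MRZ}. What we replace is the machinery behind each step.

The largest saving concerns the interaction. In~\cite{KLR20,MRZ} the Girsanov density is built from the martingale part of $G(\mu_t)$, where $G$ is the interaction potential. This calls for an It\^o formula for functions of measures. In~\cite{MRZ} that formula is obtained in two stages, from a second moment estimate and from the approximation of functionals by measure-valued Bernstein polynomials developed in~\cite{KLR20}. However, Girsanov's theorem only asks for a martingale with prescribed covariations, and an orthogonal projection supplies one. Projections of this kind go back to Kunita and Watanabe~\cite{KW}. The resulting change of measure is an instance of the minimal martingale measure of F\"ollmer and Schweizer~\cite{FS}, and a relative of Dawson's Girsanov theorem for measure-valued processes~\cite{Dawson}.

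For the duality, \cite{MRZ} inserts the solution of a Hamilton--Jacobi--Bellman equation into the martingale problem. This requires a gradient bound and an extension to time-dependent test functions, taken from~\cite{KM}. We apply It\^o's formula to one fixed test function, for which the gradient terms cancel. Time dependence enters only afterwards, through the Fubini argument of Ethier and Kurtz~\cite[Chapter~4, Lemma~4.10]{EK}. Finally, the inductive lemma on generating functions from~\cite{KLR19} gives way to the identity theorem.

We know of no proof of the theorem in this generality other than that of~\cite{MRZ}. In neighbouring settings, Bell, Djurdjevac and Perkowski~\cite{BDP} prove uniqueness for non-interacting particles on surfaces by the method of moments, and Dello Schiavo and Konarovskyi~\cite{DSK} exclude solutions of the pure-noise equation with bounded measurable drift.

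\section{Derivation of the martingale problem}
\label{sec:derivation}

Let $\cM_1$ be the space of probability measures on $\R^k$ with the weak topology. Let $b\colon\R^k\to\R^k$, $\sigma\colon\R^k\to\R^{k\times l}$ and $F\colon\cM_1\times\R^k\to\R^k$ be Borel maps. We write $F_\mu=F(\mu,\cdot)$ and
\[
L=b\cdot\nabla+\tfrac12\sigma\sigma^T:\nabla^2 .
\]
Consider $n$ particles, driven by independent Brownian motions $B^i$ in $\R^l$, and their counting measure:
\begin{equation}\label{eq:particles}
\dd y^i_t=\bigl(b+F_{\xi_t/n}\bigr)(y^i_t)\,\dd t+\sigma(y^i_t)\,\dd B^i_t,
\qquad \xi_t=\sum_{i=1}^n\delta_{y^i_t}.
\end{equation}
For $\varphi\in C^2_b(\R^k)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\av{\xi_t,\varphi}-\av{\xi_0,\varphi}-\int_0^t\av{\xi_s,L\varphi+F_{\xi_s/n}\cdot\nabla\varphi}\,\dd s
=\sum_{i=1}^n\int_0^t\sigma^T\nabla\varphi(y^i_s)\cdot\dd B^i_s .
\end{equation}
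The right-hand side is a local martingale with bracket $\int_0^t\av{\xi_s,|\sigma^T\nabla\varphi|^2}\,\dd s$. In terms of $\mu_t=\xi_{nt}/n$, this is the case $\alpha=n$ of the formal equation
\begin{equation}\label{eq:DK}
\partial_t\mu_t=\alpha L^*\mu_t-\alpha\nabla\cdot(\mu_tF_{\mu_t})+\nabla\cdot(\sqrt{\mu_t}\,\sigma\dot W),
\end{equation}
where $\dot W$ is an $\R^l$-valued space-time white noise.

\section{Main result: Existence, uniqueness and rigidity}

We use the notion of solution from~\cite[Definition~3.1]{MRZ}.

\begin{definition}\label{def:sol}
Let $\alpha>0$. A continuous $\cM_1$-valued process $(\mu_t)_{t\ge0}$ \emph{solves}~\eqref{eq:DK} if, for every $\varphi\in C^2_b(\R^k)$,
\[
\av{\mu_t,\varphi}-\av{\mu_0,\varphi}-\alpha\int_0^t\av{\mu_s,L\varphi+F_{\mu_s}\cdot\nabla\varphi}\,\dd s
\]
is a martingale with bracket $\int_0^t\av{\mu_s,|\sigma^T\nabla\varphi|^2}\,\dd s$.
\end{definition}

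The conditions on $L$ carry the labels they have in~\cite{MRZ}.

\begin{assumption}\label{ass:L}
\leavevmode
\begin{itemize}
\item[(L.1)] The martingale problems for $L$ on $C^2_b(\R^k)$, started at the points $z\in\R^k$, are solved by a Markov family of continuous processes $X^z$, which is unique in law. We put $P_tf(z)=\E f(X^z_t)$.
\item[(L.2)] There is a set $\cD\subset C^2_b(\R^k)$, dense for locally uniform convergence, with the following properties. If $\varphi\in\cD$ and $\psi\in C^\infty(\R)$ with $\psi(0)=0$, then $\psi\circ\varphi\in\cD$. If $\varphi\in\cD$ and $t\ge0$, then $P_t\varphi\in C^2_b(\R^k)$ and $LP_t\varphi=P_tL\varphi\in C_b(\R^k)$.
\item[(L.4)] There are Borel sets $A_j\nearrow\R^k$ with $\sup_zP_t1_{A_j}(z)<1$ for all $j$ and all $t>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:F}
We have $F_\mu(z)=\sigma(z)u(\mu,z)$ for a bounded Borel map $u\colon\cM_1\times\R^k\to\R^l$. Moreover, $u=0$ or $\sigma$ is bounded.
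\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:L} and~\ref{ass:F} hold, and let $\alpha>0$ and $\mu_0\in\cM_1$. Equation~\eqref{eq:DK} has a solution starting from $\mu_0$ if and only if $\alpha=n\in\N$ and $\mu_0=\frac1n\sum_{i=1}^n\delta_{z^i_0}$ for some $z_0^1,\dots,z_0^n\in\R^k$. In that case the system
\begin{equation}\label{eq:system}
\dd z^i_t=n\,b(z^i_t)\,\dd t+n\,F\Bigl(\frac1n\sum_{j=1}^n\delta_{z^j_t},z^i_t\Bigr)\dd t+\sqrt n\,\sigma(z^i_t)\,\dd W^i_t,\qquad i=1,\dots,n,
\end{equation}
with independent Brownian motions $W^i$, has a weak solution starting from these points, and this solution is unique in law. Every solution of~\eqref{eq:DK} starting from $\mu_0$ has the law of $\bigl(\frac1n\sum_{i}\delta_{z^i_t}\bigr)_{t\ge0}$.
\end{theorem}

\begin{remark}\rm
This contains~\cite[Theorem~3.5]{MRZ}, where the form of $\mu_0$ is implicit in the formula for $\mu_t$. For $F=0$, take $u=0$. For $F\neq0$, conditions (L.5), (F.1) and (F.2) of~\cite{MRZ} say in particular that $\sigma$ is bounded and that $F=\sigma u$ with $u=\sigma^T\nabla\frac{\delta G}{\delta\mu}$ bounded uniformly in $(\mu,z)$. This $u$ is Borel, because it is continuous on sets of bounded second moment. We set $u=0$ at measures where it is undefined.

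We do not use the gradient bound (L.3) of~\cite{MRZ}, the continuity of $b$ and $\sigma$, the growth bound on $b$, the potential $G$, or the second moment of $\mu_0$. The sign of $F$ in~\eqref{eq:DK} is the one that matches Definition~\ref{def:sol}. Assumption~\ref{ass:F} is insensitive to it.
\end{remark}

\section{Example}

The weaker hypothesis on $F$ admits interactions that are discontinuous and non-reciprocal. Take active particles with state $(x,\theta)\in\R^2\times\R$ and generator $L=p(\theta)\cdot\nabla_x+\frac12\partial_\theta^2$, where $p(\theta)=(\cos\theta,\sin\theta)$. Then (L.1) holds, and
\[
P_t\varphi(x,\theta)=\E\,\varphi\Bigl(x+\int_0^tp(\theta+B_s)\,\dd s,\ \theta+B_t\Bigr).
\]
Differentiating under the expectation shows that $P_t$ preserves $C^2_b$. Both $LP_t\varphi$ and $P_tL\varphi$ equal the right derivative of $t\mapsto P_t\varphi$, so (L.2) holds with $\cD=C^2_b$. For (L.4) take $A_j=\R^2\times[-j,j]$. Theorem~\ref{thm:main} therefore applies when each particle aligns only with the neighbours in front of it:
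\[
u(\mu,(x,\theta))=\int1_{\{|x'-x|\le1,\ (x'-x)\cdot p(\theta)>0\}}\sin(\theta'-\theta)\,\mu(\dd x'\,\dd\theta').
\]

\section{Proof of the main theorem}
\label{sec:proof}

We undo the scaling of Section~\ref{sec:derivation} and work with $\xi_t=\alpha\mu_{t/\alpha}$, which has mass $\alpha$. So that uniqueness for~\eqref{eq:system} needs no separate argument, we allow the mass to carry labels and take the state space $E=\R^k\times\{1,\dots,m\}$. The case $m=1$ is $\R^k$ itself. The operators $L$, $\sigma^T\nabla$ and $P_t$ act on each copy of $\R^k$ separately, and (L.2) holds on $E$ with $\cD^m$, which we again call $\cD$. We write $u_t(z,i)=u(\bar\xi_t/\alpha,z)$, where $\bar\xi_t$ is the image of $\xi_t$ in $\R^k$.

Fix $T>0$ and a measure $\xi_0$ of mass $\alpha$ on $E$. Let $\Omega$ be the space of continuous paths $(\xi_t)_{t\le T}$ of such measures starting from $\xi_0$, with its canonical filtration $(\cF_t)$. A law on $\Omega$ \emph{solves $\MP(u)$} if, for all $\varphi\in C^2_b(E)$,
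\[
M_t(\varphi)=\av{\xi_t,\varphi}-\av{\xi_0,\varphi}-\int_0^t\av{\xi_s,L\varphi+u_s\cdot\sigma^T\nabla\varphi}\,\dd s
\]
is a local martingale with bracket $\int_0^t\av{\xi_s,|\sigma^T\nabla\varphi|^2}\,\dd s$. If $\mu$ solves~\eqref{eq:DK}, then the law of $(\alpha\mu_{t/\alpha})_{t\le T}$ solves $\MP(u)$ with $m=1$.

\subsection{The case without interaction}

For a bounded Borel function $f$ on $E$ with $\inf f>0$, put
\[
\Pi_f(\xi)=\exp\av{\xi,\log f}.
\]
If $\xi=\sum_i\delta_{y^i}$, this is the product $\prod_if(y^i)$. The next identity is the Laplace duality of~\cite{KLR19} in multiplicative form.

\begin{proposition}[Duality]\label{prop:dual}
For every solution of $\MP(0)$, every Borel function $f\colon E\to(0,1]$ with $\inf f>0$, and all $s,t\ge0$ with $s+t\le T$,
\begin{equation}\label{eq:dual}
\E\bigl[\Pi_f(\xi_{s+t})\bigm|\cF_s\bigr]=\Pi_{P_tf}(\xi_s).
\end{equation}
\end{proposition}

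\begin{proof}
Let $g\in C^2_b(E)$ with $\inf g>0$ and $Lg$ bounded. By the chain rule, $L\log g+\frac12|\sigma^T\nabla\log g|^2=Lg/g$. It\^o's formula for the exponential of $\av{\xi_t,\log g}$ thus shows that
\begin{equation}\label{eq:mart}
\Pi_g(\xi_t)-\int_0^t\Pi_g(\xi_a)\av{\xi_a,Lg/g}\,\dd a
\end{equation}
is a local martingale. It is bounded, hence a martingale.

We first prove~\eqref{eq:dual} for $f=1+\varphi$ with $\varphi\in\cD$ and $\inf f>0$. Put $g_r=P_rf\ge\inf f$. By (L.1) and (L.2), $g_r\in C^2_b(E)$ and $\partial_rg_r=P_rL\varphi=Lg_r$, and this function is bounded by $\|L\varphi\|_\infty$. For $B\in\cF_s$ define the bounded functions
\[
w(a,r)=\E\bigl[1_B\Pi_{g_r}(\xi_{s+a})\bigr],\qquad
\kappa(a,r)=\E\bigl[1_B\Pi_{g_r}(\xi_{s+a})\av{\xi_{s+a},Lg_r/g_r}\bigr].
\]
Then $w$ is a primitive of $\kappa$ in each variable: in $a$ by~\eqref{eq:mart}, and in $r$ by the ordinary chain rule. Integrating $\kappa$ over the triangle $\{a,r\ge0,\ a+r\le t\}$ in both orders gives
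\[
\int_0^t\bigl(w(t-r,r)-w(0,r)\bigr)\,\dd r=\int_0^t\bigl(w(a,t-a)-w(a,0)\bigr)\,\dd a .
\]
The first terms cancel, so the continuous functions $w(0,\cdot)$ and $w(\cdot,0)$ have the same primitive on $[0,T-s]$. Hence $w(t,0)=w(0,t)$, which is~\eqref{eq:dual}.

By dominated convergence, \eqref{eq:dual} survives pointwise limits of functions with values in a fixed compact subset of $(0,\infty)$. Let $f\colon E\to[c,1]$ be continuous, with $c>0$. Choose $\varphi_j\in\cD$ converging pointwise to $f-1$, and a smooth $\psi\colon\R\to[c/2-1,1]$ which is the identity on $[c-1,0]$. The functions $1+\psi\circ\varphi_j$ are of the type just treated, take values in $[c/2,2]$, and converge to $f$. Thus~\eqref{eq:dual} holds for all continuous $f\colon E\to[c,1]$. It then holds for all Borel $f\colon E\to[c,1]$, since these form the smallest class that contains the continuous ones and is closed under pointwise limits.
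\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
$\MP(0)$ has at most one solution.
\end{proposition}

\begin{proof}
Let $t_1<\dots<t_p$ and $f_j=e^{-\varphi_j}$ with $0\le\varphi_j\in C_b(E)$. Since $\Pi_f\Pi_g=\Pi_{fg}$, repeated use of~\eqref{eq:dual} expresses $\E\prod_j\Pi_{f_j}(\xi_{t_j})$ in terms of $\xi_0$ and $(P_t)$ alone. These expectations are the joint Laplace functionals of $(\xi_{t_1},\dots,\xi_{t_p})$, so they determine the law of the process.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $m=1$. If $\MP(0)$ has a solution, then $\xi_0$ is a finite sum of unit point masses. In particular, $\alpha\in\N$.
\end{proposition}

\begin{proof}
Let $0<t\le T$, and let $A$ be a Borel subset of some $A_j$. By (L.4), $h=P_t1_A\le c$ for some $c<1$. With $f=\exp(\lambda1_A)$ and $\lambda\le0$, the duality reads
\[
\E\,e^{\lambda\xi_t(A)}=\exp\av{\xi_0,\log(1-h+he^\lambda)} .
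\]
The left-hand side is an entire function of $\lambda$, because $0\le\xi_t(A)\le\alpha$. On the half-plane $|e^\lambda|<1-c$, the argument of the logarithm has real part at least $1-c-|e^\lambda|>0$. There the right-hand side is holomorphic and has period $2\pi\mathrm i$. By the identity theorem, the left-hand side has this period on the half-plane, and hence on all of $\mathbb C$. Therefore $\E\,e^{2\pi\mathrm i\,\xi_t(A)}=1$, that is, $\xi_t(A)\in\Z$ almost surely. The same follows for every Borel set $A$ by applying this to $A\cap A_j$ and letting $j\to\infty$.

If $\xi_0(\partial A)=0$, continuity of paths gives $\xi_0(A)=\lim_{q\to\infty}\xi_{T/q}(A)\in\Z$. This applies to all but countably many balls centred at a given point $z$. Shrinking them, we find that $\xi_0(\{z\})$ is a positive integer for every $z$ in the support of $\xi_0$. As the total mass is finite, so is the support.
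\end{proof}

\subsection{The case with interaction}

We remove the drift from two solutions at once, with the same density. Uniqueness then transfers without any need to reverse the transformation.

\begin{proposition}[Removal of the interaction]\label{prop:girsanov}
Let $\P_1$ and $\P_2$ solve $\MP(u)$. There is a measurable $Z\colon\Omega\to(0,\infty)$ such that $Z\,\P_1$ and $Z\,\P_2$ both solve $\MP(0)$.
\end{proposition}

\begin{proof}
If $u=0$, take $Z=1$. Otherwise $\sigma$ is bounded, so each $M(\varphi)$ is a square integrable martingale under $\P_1$ and $\P_2$. It is therefore one under $\P=\frac12(\P_1+\P_2)$, with the same bracket. We use the usual augmentation of $(\cF_t)$ under $\P$.

Let $\cH$ be the Hilbert space of $\R^l$-valued fields $e_t(\omega,z)$, measurable for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra of $E$, with
\[
\|e\|^2=\E\int_0^T\av{\xi_t,|e_t|^2}\,\dd t<\infty .
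\]
Let $\cH_0$ be the closed span of the fields
\[
e=1_B1_{(s,s']}(t)\,\sigma^T\nabla\varphi(z),\qquad B\in\cF_s,\quad\varphi\in C^2_b(E).
\]
For such a field put $I(e)=\int_0^\cdot1_B1_{(s,s']}\,\dd M(\varphi)$. Polarising the bracket of $M(\varphi)$ gives
\begin{equation}\label{eq:bracket}
[I(e),I(e')]=\int_0^\cdot\av{\xi_t,e_t\cdot e'_t}\,\dd t .
\end{equation}
Hence $I$ extends to a linear isometry from $\cH_0$ into the continuous square integrable $\P$-martingales, and~\eqref{eq:bracket} persists. Since $\P_i\le2\P$, the defining limits also exist in $L^2(\P_i)$. So each $I(e)$ is a $\P_i$-martingale as well, with the same brackets.

Let $v$ be the orthogonal projection of the bounded field $(u_t)$ onto $\cH_0$. The space $\cH_0$ is invariant under multiplication by $1_B1_{(s,s']}$ for $B\in\cF_s$. Thus, for $e\in\cH_0$, the predictable process $\av{\xi_t,(u_t-v_t)\cdot e_t}$ has integral zero over each rectangle $B\times(s,s']$. These rectangles form a $\pi$-system generating the predictable $\sigma$-algebra on $\Omega\times(0,T]$, so
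\[
\av{\xi_t,v_t\cdot e_t}=\av{\xi_t,u_t\cdot e_t}\qquad\P\otimes\dd t\text{-almost everywhere.}
\]
Put $N=I(v)$. The choice $e=\sigma^T\nabla\varphi$, and the choice $e=v$ combined with the Cauchy--Schwarz inequality, give
\[
[N,M(\varphi)]=\int_0^\cdot\av{\xi_t,u_t\cdot\sigma^T\nabla\varphi}\,\dd t,\qquad[N]_T\le\alpha T\|u\|_\infty^2 .
\]
By Novikov's criterion, $Z=\exp(-N_T-\frac12[N]_T)$ is a probability density for each $\P_i$. By Girsanov's theorem, $M(\varphi)+[N,M(\varphi)]$ is a local martingale under $Z\,\P_i$, with unchanged bracket. This is exactly $\MP(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} A solution of~\eqref{eq:DK} yields a solution of $\MP(u)$ with $\xi_0=\alpha\mu_0$. Proposition~\ref{prop:girsanov}, with $\P_1=\P_2$, turns it into a solution of $\MP(0)$. By Proposition~\ref{prop:rigid}, $\alpha=n\in\N$ and $n\mu_0=\sum_{i=1}^n\delta_{z_0^i}$.

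\emph{Uniqueness.} If $\P_1$ and $\P_2$ solve $\MP(u)$, then $Z\,\P_1=Z\,\P_2$ by Propositions~\ref{prop:girsanov} and~\ref{prop:unique}. Dividing by $Z$ gives $\P_1=\P_2$. Since $T$ is arbitrary, the case $m=1$ is uniqueness in law for~\eqref{eq:DK}.

The time change $z^i_t=y^i_{nt}$ identifies~\eqref{eq:system} with~\eqref{eq:particles}. For any weak solution of the latter, the calculation~\eqref{eq:ito} shows that the law of $\sum_i\delta_{(y^i_t,i)}$ solves $\MP(u)$ with $m=n$. This process determines $(y^1,\dots,y^n)$, so~\eqref{eq:system} has at most one solution in law.

\emph{Existence.} A continuous solution of the martingale problem for $L$ has the law of a weak solution of $\dd y=b(y)\,\dd t+\sigma(y)\,\dd B$; see~\cite[Theorem~21.7]{Kallenberg}. Independent solutions starting from $z^1_0,\dots,z^n_0$, which exist by (L.1), therefore solve~\eqref{eq:particles} with $F=0$. Girsanov's theorem, applied on the path space of $(y^i,B^i)_{i\le n}$, adds the bounded drift $u(\xi_t/n,y^i_t)$ to $B^i$. This gives a weak solution of~\eqref{eq:particles} with $F=\sigma u$. The local martingales~\eqref{eq:ito} are true martingales: by (L.1) if $u=0$, and because $\sigma$ is bounded otherwise. Hence $\mu_t=\xi_{nt}/n=\frac1n\sum_i\delta_{z^i_t}$ solves~\eqref{eq:DK}.
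\end{proof}

\section{A shortcut when the noise has no zeros}

The proof above is complete and does not use this section. We add that the non-existence statement needs neither duality nor a change of measure if the matrix $\sigma(z)$ is never zero, as is the case in all examples of~\cite{MRZ}. The force then need not lie in the range of $\sigma$. The argument adapts Wiener's method of detecting atoms from the mean square of the Fourier transform. Like that of~\cite{DSK}, it sets a bound on $\av{\mu_t,\varphi}$ against the size of the bracket.

\begin{proposition}
In place of Assumptions~\ref{ass:L} and~\ref{ass:F}, suppose that $b$, $\sigma$ and $F_\mu$ are locally bounded, uniformly in $\mu$, and that $\sigma(z)\ne0$ for all $z$. If~\eqref{eq:DK} has a solution, then $\alpha\mu_0$ is a finite sum of unit point masses.
\end{proposition}

\begin{proof}
Let $\xi_t=\alpha\mu_{t/\alpha}$. Take a real $\chi\in C_c^\infty(\R^k)$ and $\eta\in[-1,1]^k$, and set $\varphi(z)=\chi(z)e^{\mathrm iR\eta\cdot z}$. As $R\to\infty$, uniformly in the other variables,
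\[
L\varphi+F_\mu\cdot\nabla\varphi=-\tfrac12R^2|\sigma^T\eta|^2\varphi+O(R),\qquad
|\sigma^T\nabla\varphi|^2=R^2|\sigma^T\eta|^2\chi^2+O(R).
\]
Apply It\^o's formula to $|\av{\xi_t,\varphi}|^2$, which is bounded uniformly in $R$, and divide by $R^2$. For $s<t$ and $B\in\cF_s$ this gives
\[
\E\,1_B\!\int_s^t\!\!\int|\sigma(z)^T\eta|^2\chi(z)\Bigl(\chi(z)-\!\int\!\chi(y)\cos\bigl(R\eta\cdot(z-y)\bigr)\xi_r(\dd y)\Bigr)\xi_r(\dd z)\,\dd r=O(1/R).
\]
Now average over $\eta$. The mean of $|\sigma(z)^T\eta|^2\cos(R\eta\cdot(z-y))$ is $|\sigma(z)|^2/3$ for $y=z$, where $|\sigma|$ is the Frobenius norm. For $y\ne z$ it tends to zero, by the Riemann--Lebesgue lemma. Dominated convergence yields
\[
\E\,1_B\int_s^t\int\chi(z)^2|\sigma(z)|^2\bigl(1-\xi_r(\{z\})\bigr)\,\xi_r(\dd z)\,\dd r=0 .
\]
The inner integral is predictable, so it vanishes for almost every $(\omega,r)$. Let $\chi$ run through a countable family that approximates, boundedly and with a common compact support, the indicator of each rational open box. For almost every $(\omega,r)$ we obtain $\xi_r(\{z\})=1$ for $\xi_r$-almost all $z$. Hence $\alpha=n\in\N$ and $\xi_r$ is a sum of $n$ unit point masses. Such sums form a weakly closed set, so $\xi_0$ is one of them.
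\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} J.~Bell, A.~Djurdjevac, N.~Perkowski. Surface Dean--Kawasaki equations. arXiv:2601.06863 (2026).

\bibitem{Dawson} D.~A. Dawson. Geostochastic calculus. \emph{Canad. J. Statist.} 6 (1978), 143--168.

\bibitem{Dean} D.~S. Dean. Langevin equation for the density of a system of interacting Langevin processes. \emph{J. Phys. A} 29 (1996), L613--L617.

\bibitem{DSK} L.~Dello Schiavo, V.~Konarovskyi. Ill-posedness of the pure-noise Dean--Kawasaki equation. arXiv:2501.09677 (2025).

\bibitem{EK} S.~N. Ethier, T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FS} H.~F\"ollmer, M.~Schweizer. Hedging of contingent claims under incomplete information. In \emph{Applied Stochastic Analysis}, Gordon and Breach, 1991, 389--414.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

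\bibitem{Kawasaki} K.~Kawasaki. Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions. \emph{Physica A} 208 (1994), 35--64.

\bibitem{KLR19} V.~Konarovskyi, T.~Lehmann, M.-K. von Renesse. Dean--Kawasaki dynamics: ill-posedness vs.\ triviality. \emph{Electron. Commun. Probab.} 24 (2019), no.~8.

\bibitem{KLR20} V.~Konarovskyi, T.~Lehmann, M.-K. von Renesse. On Dean--Kawasaki dynamics with smooth drift potential. \emph{J. Stat. Phys.} 178 (2020), 666--681.

\bibitem{KM} V.~Konarovskyi, F.~M\"uller. Dean--Kawasaki equation with initial condition in the space of positive distributions. \emph{J. Evol. Equ.} 24 (2024); arXiv:2311.10006.

\bibitem{KW} H.~Kunita, S.~Watanabe. On square integrable martingales. \emph{Nagoya Math. J.} 30 (1967), 209--245.

\bibitem{MRZ} F.~M\"uller, M.~von Renesse, J.~Zimmer. Well-posedness for Dean--Kawasaki models of Vlasov--Fokker--Planck type. arXiv:2411.14334 (2024).

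\end{thebibliography}

\end{document}
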